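\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathsf T}
\newcommand{\sfI}{\mathsf I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}

\title{SparseStack Is a Near-Isometry on Low-Degree Random Vectors\\[0.4em]
\large A short proof that it is an optimal oblivious subspace embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
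\small\textbf{AI usage disclosure.}
An AI model found the proof below and wrote this paper.  The proof has not
been machine-checked.  The embedding theorem is due to
Heidary~\cite{Heidary}; this paper contributes a simpler proof and smaller
constants.
\end{minipage}}
\medskip

\begin{abstract}
We give a short proof of Heidary's theorem that SparseStack, with
$m=O((d+\log(1/\delta))/\varepsilon^2)$ rows and
$s=O(\log(d/\delta)/\varepsilon)$ nonzeros per column, is an oblivious
subspace embedding, as Nelson and Nguyen conjectured.  We let the sketch act
on random vectors that have degree at most $k$ in the sketch's own
randomness, and we split this action into two operators.  The first
preserves the mean squared norm up to a factor $1\pm k/s$.  The second has
norm at most $\sqrt{(d+k)/m}$.  Each estimate is proved by expanding one
square and exchanging two commuting projections, and the theorem then
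follows from Markov's inequality.  The argument needs no coupling, no
Fock-space model, and no matrix concentration inequality.  It shows that
$s\ge10q/\varepsilon$ and $m\ge25(d+2q)/\varepsilon^2$ suffice, where
$q=\max\{1,\lceil\log_2(d/\delta)\rceil\}$.
\end{abstract}

\section{Introduction}

\subsection{Sparse subspace embeddings}

Fix $U\in\R^{n\times d}$ with $U^\T U=I_d$, and let
$u_1^\T,\ldots,u_n^\T$ be its rows.  A sketch $\Pi\in\R^{m\times n}$ embeds
the range of $U$ with distortion $\varepsilon$ when
$\|U^\T\Pi^\T\Pi U-I_d\|\le\varepsilon$, or equivalently when
\begin{equation}
  (1-\varepsilon)|x|^2\le|\Pi Ux|^2\le(1+\varepsilon)|x|^2
  \qquad\text{for all }x\in\R^d .
  \label{eq:ose}
\end{equation}
A distribution of sketches is an \emph{oblivious subspace embedding} with
failure probability $\delta$ if, for each fixed $U$, property \eqref{eq:ose}
has probability at least $1-\delta$.

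The \emph{SparseStack} distribution~\cite{KN,NN13,CEMT} has two integer
parameters $s,b\ge1$.  Divide the $m=sb$ rows into consecutive blocks
$R_1,\ldots,R_s$ of size $b$.  For every block $g\in[s]$ and column
$i\in[n]$, draw a \emph{selector} $\xi_{gi}\in\R^m$ uniformly from the $2b$
vectors $\pm e_r$, $r\in R_g$, all $sn$ draws being independent.  The $i$-th
column of $\Pi$ is
\begin{equation}
  \Pi e_i=\frac1{\sqrt s}\sum_{g=1}^s\xi_{gi}.
  \label{eq:sparsestack}
\end{equation}
Thus $\Pi$ is a normalized stack of $s$ independent CountSketch matrices,
and each column has exactly $s$ nonzeros.

\subsection{Main result}

\begin{theorem}[SparseStack embedding]
\label{thm:main}
Let $U\in\R^{n\times d}$ satisfy $U^\T U=I_d$, let
$\varepsilon,\delta\in(0,1]$, and put
$q=\max\{1,\lceil\log_2(d/\delta)\rceil\}$.  If the integers $s,b\ge1$
satisfy
\begin{equation}
  s\ge\frac{10q}{\varepsilon},\qquad
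  m=sb\ge\frac{25(d+2q)}{\varepsilon^2},
  \label{eq:conditions}
\end{equation}
then the matrix \eqref{eq:sparsestack} obeys
\[
  \Prob\bigl\{\|U^\T\Pi^\T\Pi U-I_d\|>\varepsilon\bigr\}\le\delta .
\]
Conditions \eqref{eq:conditions} can be met with $s<11q/\varepsilon$ and
$m<(25d+61q)/\varepsilon^2$.
\end{theorem}

Because $d+q=O(d+\log(1/\delta))$, these are the parameters conjectured
in~\cite{NN13}; see also~\cite[Problem~5.4]{Simons}.  The theorem contains
\cite[Theorem~1.1]{Heidary}, which treats one choice of $s$ and $b$ with
$s<1356q/\varepsilon$ and $m<306456(d+q)/\varepsilon^2$.  We check this in
Section~\ref{sec:rounding}.

\subsection{Related work}

\paragraph{Sparse subspace embeddings.}
Nelson and Nguyen stated the conjecture in~\cite{NN13} and proved lower
bounds in~\cite{NN14}.  Cohen~\cite{Cohen} reached the conjectured sparsity
at the price of a logarithmic factor in the number of rows.  Chenakkod,
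Derezi\'nski, Dong, and Rudelson~\cite{CDDR} reached the conjectured number
of rows with a larger sparsity, and later work~\cite{CDD25,CDD26} narrowed
the gap to sub-polylogarithmic factors.  Tikhomirov~\cite{Tikhomirov}
approached the fixed-distortion problem by entropy methods.  The conjecture
for SparseStack was settled by Heidary~\cite{Heidary}, whose proof is
verified in Lean and is the only earlier proof we know of.

\paragraph{The lower edge.}
The lower inequality in \eqref{eq:ose} can be studied on its own.
Tropp~\cite{Tropp} proved it with the conjectured parameters for a complex
version of SparseStack.  Beretta et al.~\cite{Beretta} showed that sparsity
$O(\sqrt{\log d})$ already gives a constant lower bound, with constant
probability, when $m=O(d)$.

\paragraph{Methods.}
Heidary couples the selectors to vectors with independent entries and
represents the Gram error as an operator on a tensor product.  He then
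expands this operator into sixteen families of terms, which he sorts into
three bands and bounds through four Gram operators.  We keep two of his
ideas.  One is to bound moments by the norm of a multiplication operator
restricted to low degrees.  The other is that $\|UU^\T\|\le1$ makes the
dimension and the degree enter additively.  Our
Proposition~\ref{prop:A} is the counterpart of his light-sector
lemma~\cite[Lemma~4.1]{Heidary}, with a different proof.

Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW} bound
Gaussian matrix series by splitting the multiplication operator into
creation and annihilation parts and commuting one past the other.  Our
splitting and exchange step are analogues of theirs for non-Gaussian
variables.  The projections we use come from the Hoeffding--Efron--Stein
decomposition~\cite{Hoeffding,ES}, and Lemma~\ref{lem:facts}(iii) is the
standard bound of total influence by degree~\cite[Chapter~8]{ODonnell}.  In
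the Malliavin calculus for independent variables of Decreusefond and
Halconruy~\cite{DH}, our operator $B$ is a divergence, and the expansion of
its norm is a discrete Skorokhod isometry.  The new step is to apply this
particular splitting to $\Pi U$.  No result from these papers is assumed
below.

\subsection{Overview of the proof}

Write $X=\Pi U$.  The proof has three parts.

\emph{Splitting} (Section~\ref{sec:degree}).  For a random vector $f$, the
product $Xf$ is a sum with one term for each selector.  Averaging each term
over its own selector gives a vector $Af$, and we put $Bf=Xf-Af$.

\emph{Two estimates} (Sections~\ref{sec:B} and~\ref{sec:A}).  If $f$ has
degree at most $k$ in the selectors, then
\[
  \bigl|\E|Bf|^2-\E|f|^2\bigr|\le\frac ks\,\E|f|^2,
  \qquad
  \E|Af|^2\le\frac{d+k}{m}\,\E|f|^2 .
\]

\emph{Moments} (Section~\ref{sec:proof}).  So $X$ nearly preserves the mean
squared norm of every low-degree random vector.  The vectors
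$(X^\T X-I_d)^jx$ with $j\le q$ have degree at most $2q$, and this yields a
bound on $\E\tr(X^\T X-I_d)^{2q}$.

The proof is short for two reasons.  We split $X$ before squaring it, and
we keep the degree-raising and degree-preserving parts of $X$ together in
$B$.  The degree-preserving part alone can have norm of order $\sqrt{k/s}$,
so removing it by the triangle inequality would cost a factor
$1/\varepsilon$ in the sparsity.

\subsection{Notation and conventions}

We use $|\cdot|$ for Euclidean length and $\|\cdot\|$ for operator norm.
Every random variable is a function of the selectors, so all function spaces
are finite-dimensional.  For random scalars, or random vectors of equal
dimension, set $\langle f,f'\rangle=\E[f^\T f']$ and
$\|f\|_2^2=\langle f,f\rangle$.

A \emph{site} is a pair $t=(g,i)\in[s]\times[n]$, and $\sfI_g=\{g\}\times[n]$
is the set of sites of block $g$.  Put $v_t=u_i/\sqrt s$.  Then
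\[
  X=\Pi U=\sum_t\xi_tv_t^\T ,
\]
and $U^\T U=I_d$ gives, for each block $g$ and each $x\in\R^d$,
\begin{equation}
  \sum_{t\in\sfI_g}(v_t^\T x)^2=\frac{|x|^2}{s},
  \qquad
  \sum_{t\in\sfI_g}|v_t|^2=\frac ds .
  \label{eq:frame}
\end{equation}
For $t\in\sfI_g$, the selector $\xi_t$ is a unit vector supported on $R_g$.
Its coordinates $\xi_t(r)$, $r\in R_g$, are centered and uncorrelated, with
variance $1/b$.

\section{Low-degree random vectors}
\label{sec:degree}

\subsection{Averaging and degree}

Let $\E_t$ average over $\xi_t$ with all other selectors held fixed, and let
$D_t=I-\E_t$.  Both act coordinatewise on vectors.  By independence, the
operators $\E_t$ and $D_t$, over all sites $t$, are commuting orthogonal
projections for $\langle\cdot,\cdot\rangle$.  For $t'\ne t$, both $\E_t$ and
$D_t$ commute with multiplication by any function of $\xi_{t'}$.

A random scalar or vector has \emph{degree at most $k$} if it is a sum of
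functions that each depend on at most $k$ selectors.  Let $V_k$ be the space
of $\R^d$-valued random vectors of degree at most $k$.  Degree is
subadditive under products, and the entries of $X$ have degree at most one.

\begin{lemma}[Three elementary facts]
\label{lem:facts}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all sites $t,t'$ and all random vectors $\phi,\psi$ of equal
  dimension,
  \[
    \langle\E_t\phi,\E_{t'}\psi\rangle=\langle\E_{t'}\phi,\E_t\psi\rangle,
    \qquad
    \langle D_t\phi,D_{t'}\psi\rangle=\langle D_{t'}\phi,D_t\psi\rangle .
  \]
\item For a random scalar $\phi$,
  $\;\|\E_t(\xi_t\phi)\|_2^2\le b^{-1}\|D_t\phi\|_2^2$.
\item For a random vector $f$ of degree at most $k$,
  $\;\sum_t\|D_tf\|_2^2\le k\|f\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projections are self-adjoint and commute.

(ii) Let $t\in\sfI_g$ and fix the other selectors.  Since $\xi_t$ is
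centered, $\E_t(\xi_t\phi)=\E_t(\xi_tD_t\phi)$.  The functions
$\sqrt b\,\xi_t(r)$, $r\in R_g$, are orthonormal, so Bessel's inequality
gives $b\,|\E_t(\xi_tD_t\phi)|^2\le\E_t[(D_t\phi)^2]$.  Now take
expectations.

(iii) For a set $S$ of sites, put
$f_S=\prod_{t\in S}D_t\prod_{t\notin S}\E_t\,f$.  The $f_S$ are mutually
orthogonal and sum to $f$, and $D_tf=\sum_{S\ni t}f_S$.  Since $D_t$ kills
any function that does not depend on $\xi_t$, we have $f_S=0$ for $|S|>k$.
Hence $\sum_t\|D_tf\|_2^2=\sum_S|S|\,\|f_S\|_2^2\le k\|f\|_2^2$.
\end{proof}

\subsection{The splitting}

For an $\R^d$-valued random vector $f$, write $f_t=v_t^\T f$, so that
$Xf=\sum_t\xi_tf_t$.  Applying $I=\E_t+D_t$ to the $t$-th term gives
\begin{equation}
  Xf=Af+Bf,\qquad
  Af=\sum_t\E_t(\xi_tf_t),\qquad
  Bf=\sum_tD_t(\xi_tf_t).
  \label{eq:split}
\end{equation}
We call $A$ the \emph{averaged part} and $B$ the \emph{centered part}.

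\section{The centered part}
\label{sec:B}

\begin{proposition}[Near-isometry]
\label{prop:B}
Every $f\in V_k$ satisfies
\[
  \bigl|\|Bf\|_2^2-\|f\|_2^2\bigr|\le\frac ks\,\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Terms of $Bf$ from different blocks are supported on disjoint sets of rows.
Therefore
\[
  \|Bf\|_2^2=\sum_g\sum_{t,t'\in\sfI_g}
  \bigl\langle D_t(\xi_tf_t),D_{t'}(\xi_{t'}f_{t'})\bigr\rangle .
\]
Since $|\xi_t|=1$, the term with $t'=t$ equals
$\|f_t\|_2^2-\|\E_t(\xi_tf_t)\|_2^2$.  By Lemma~\ref{lem:facts}(ii), it
differs from $\|f_t\|_2^2$ by at most $\|D_tf_t\|_2^2$.

For $t'\ne t$, exchange the two projections by Lemma~\ref{lem:facts}(i).
Each then commutes with the selector next to it, so
\[
  \bigl|\bigl\langle D_t(\xi_tf_t),D_{t'}(\xi_{t'}f_{t'})\bigr\rangle\bigr|
  =\bigl|\bigl\langle\xi_tD_{t'}f_t,\;\xi_{t'}D_tf_{t'}\bigr\rangle\bigr|
  \le\tfrac12\|D_{t'}f_t\|_2^2+\tfrac12\|D_tf_{t'}\|_2^2 .
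\]
By \eqref{eq:frame}, $\sum_t\|f_t\|_2^2=\|f\|_2^2$.  Add up the errors, and
use $D_{t'}f_t=v_t^\T D_{t'}f$, then \eqref{eq:frame}, then
Lemma~\ref{lem:facts}(iii):
\[
  \bigl|\|Bf\|_2^2-\|f\|_2^2\bigr|
  \le\sum_g\sum_{t,t'\in\sfI_g}\|v_t^\T D_{t'}f\|_2^2
  =\frac1s\sum_{t'}\|D_{t'}f\|_2^2
  \le\frac ks\,\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{The averaged part}
\label{sec:A}

\begin{proposition}[Additive bound]
\label{prop:A}
Every $f\in V_k$ satisfies
\[
  \|Af\|_2^2\le\frac{d+k}{m}\,\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $y=Af$, with coordinates $y_1,\ldots,y_m$.  It has degree at most $k$,
because $\E_t(\xi_tf_t)$ depends on no selector on which $f$ does not
depend.  Put $z_t=\xi_t^\T\E_ty$ and $z=\sum_tz_tv_t$.  Then
\[
  \|y\|_2^2=\sum_t\langle\xi_tf_t,\E_ty\rangle=\langle f,z\rangle
  \le\|f\|_2\|z\|_2 .
\]
It is therefore enough to prove that
\begin{equation}
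  \|z\|_2^2=\sum_{t,t'}(v_t^\T v_{t'})\,\langle z_t,z_{t'}\rangle
  \le\frac{d+k}{m}\,\|y\|_2^2 .
  \label{eq:adjoint}
\end{equation}

\medskip\noindent\emph{Step 1: equal sites.}
For $t\in\sfI_g$, the vector $\E_ty$ is independent of $\xi_t$, so
\[
  \|z_t\|_2^2=\frac1b\sum_{r\in R_g}\|\E_ty_r\|_2^2
  \le\frac1b\sum_{r\in R_g}\|y_r\|_2^2 .
\]
By \eqref{eq:frame}, the terms of \eqref{eq:adjoint} with $t=t'$ sum to at
most $(d/m)\|y\|_2^2$.

\medskip\noindent\emph{Step 2: distinct sites.}
For a row $r\in R_g$, a column $i$, and a random scalar $\phi$, write
$\partial_{ri}\phi=\E_{gi}(\xi_{gi}(r)\phi)$.  Let $t=(g,i)$ and $t'=(g',j)$
be distinct.  Move each selector inside the average over the other one, and
then exchange the averages by Lemma~\ref{lem:facts}(i):
\begin{align*}
  \langle z_t,z_{t'}\rangle
  &=\sum_{r\in R_g}\sum_{r'\in R_{g'}}
    \E\bigl[\xi_t(r)\,(\E_ty_r)\,\xi_{t'}(r')\,(\E_{t'}y_{r'})\bigr]\\
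  &=\sum_{r\in R_g}\sum_{r'\in R_{g'}}
    \bigl\langle\E_t(\xi_{t'}(r')y_r),\,\E_{t'}(\xi_t(r)y_{r'})\bigr\rangle
   =\sum_{r\in R_g}\sum_{r'\in R_{g'}}
    \langle\partial_{r'j}y_r,\,\partial_{ri}y_{r'}\rangle .
\end{align*}
Since $v_t^\T v_{t'}=(UU^\T)_{ij}/s$, the terms of \eqref{eq:adjoint} with
$t\ne t'$ sum to
\[
  \Sigma=\frac1s\sum_{r,r'=1}^m\ \sum_{i,j=1}^n
  \Gamma^{rr'}_{ij}\,\langle\partial_{ri}y_{r'},\partial_{r'j}y_r\rangle .
\]
Here $\Gamma^{rr'}$ is $UU^\T$ when $r$ and $r'$ lie in different blocks, and
is $UU^\T$ minus its diagonal when they lie in the same block.  Both $UU^\T$
and its diagonal are positive semidefinite with norm at most one, so
$\|\Gamma^{rr'}\|\le1$ in either case.  The sum over $i,j$ is thus at most
$\frac12\sum_i(\|\partial_{ri}y_{r'}\|_2^2+\|\partial_{r'i}y_r\|_2^2)$.
Summing over $r,r'$ and applying Lemma~\ref{lem:facts}(ii) and (iii),
\[
  \Sigma\le\frac1s\sum_{r,r',i}\|\partial_{ri}y_{r'}\|_2^2
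  =\frac1s\sum_t\sum_{r'}\|\E_t(\xi_ty_{r'})\|_2^2
  \le\frac1{sb}\sum_t\|D_ty\|_2^2
  \le\frac km\,\|y\|_2^2 .
\]
The two steps together give \eqref{eq:adjoint}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{The moment bound}

\begin{lemma}[From quadratic forms to moments]
\label{lem:moment}
Let $q\ge1$ be an integer, and let $M$ be a random symmetric $d\times d$
matrix whose entries have degree at most two.  If
$|\langle f,Mf\rangle|\le\beta\|f\|_2^2$ for all $f\in V_{2q}$, then
$\E\tr(M^{2q})\le d\beta^{2q}$.
\end{lemma}

\begin{proof}
For $f\in V_{2q}$, let $\Mcal f$ be the orthogonal projection of $Mf$ onto
$V_{2q}$.  The operator $\Mcal$ is self-adjoint on $V_{2q}$ and has quadratic
form $\langle f,Mf\rangle$, so $\|\Mcal\|\le\beta$.  If $x\in\R^d$ is
deterministic and $j\le q$, then $M^jx$ already lies in $V_{2q}$.  By
induction on $j$, we get $M^qx=\Mcal^qx$.  Hence
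\[
  \E\tr(M^{2q})=\sum_{a=1}^d\|M^qe_a\|_2^2
  =\sum_{a=1}^d\|\Mcal^qe_a\|_2^2\le d\beta^{2q}.\qedhere
\]
\end{proof}

Take $M=X^\T X-I_d$, and set
\begin{equation}
  \gamma=\frac{2q}{s},\qquad
  \rho=\sqrt{\frac{d+2q}{m}},\qquad
  \beta=\gamma+2\rho\sqrt{1+\gamma}+\rho^2 .
  \label{eq:beta}
\end{equation}
For $f\in V_{2q}$, the splitting \eqref{eq:split} gives
\[
  \langle f,Mf\rangle=\|Xf\|_2^2-\|f\|_2^2
  =\bigl(\|Bf\|_2^2-\|f\|_2^2\bigr)+2\langle Af,Bf\rangle+\|Af\|_2^2 .
\]
By Propositions~\ref{prop:B} and~\ref{prop:A}, this is at most
$\beta\|f\|_2^2$ in absolute value.  Lemma~\ref{lem:moment} now shows that,
for all integers $s,b,q\ge1$,
\begin{equation}
  \E\tr(M^{2q})\le d\beta^{2q}.
  \label{eq:moment}
\end{equation}

\subsection{From moments to probability}

Conditions \eqref{eq:conditions} say that $\gamma\le\varepsilon/5$ and
$\rho\le\varepsilon/5$.  As $\varepsilon\le1$, we have
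$\sqrt{1+\gamma}<1.1$, and so
\[
  \beta\le(0.2+0.44+0.04)\,\varepsilon=0.68\,\varepsilon
  <\varepsilon/\sqrt2 .
\]
Since $\|M\|^{2q}\le\tr(M^{2q})$, Markov's inequality and \eqref{eq:moment}
give
\[
  \Prob\{\|M\|>\varepsilon\}\le d\,(\beta/\varepsilon)^{2q}
  \le d\,2^{-q}\le\delta .
\]

\subsection{Integer rounding and explicit constants}
\label{sec:rounding}

The choice $s=\lceil10q/\varepsilon\rceil$ and
$b=\lceil25(d+2q)/(s\varepsilon^2)\rceil$ satisfies \eqref{eq:conditions}.
For this choice $s<11q/\varepsilon$ and
\[
  m<\frac{25(d+2q)}{\varepsilon^2}+s<\frac{25d+61q}{\varepsilon^2}.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
To recover \cite[Theorem~1.1]{Heidary} as stated there, take its parameters
\[
  \Lambda=\frac{90}{(1-e^{-1})^2},\qquad
  s=\Bigl\lceil\frac{\Lambda(2q+1)}{\varepsilon}\Bigr\rceil,\qquad
  M_0=\frac{\Lambda^2(d+2q+1)}{\varepsilon^2},\qquad
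  b=\Bigl\lceil\frac{M_0}{s}\Bigr\rceil .
\]
They satisfy \eqref{eq:conditions} because $\Lambda\ge5$.  Moreover
$s<4\Lambda q/\varepsilon$ and
$m<M_0+s<3\Lambda^2(d+q)/\varepsilon^2$.  With $\Lambda<226$, these imply the
size bounds $s<1356q/\varepsilon$ and $m<306456(d+q)/\varepsilon^2$.

\section{Scope and limitations}

The same estimates have two further consequences.

\begin{remark}[Limited independence]
The random variable $\tr(M^{2q})$ has degree at most $4q$.  Its expectation
is therefore unchanged if the selectors keep their uniform marginals and are
only $4q$-wise independent.  Theorem~\ref{thm:main} uses the law of $\Pi$
only through this expectation, so it holds under that weaker assumption.
\end{remark}

\begin{remark}[Gaussian edges]
Suppose that $d\to\infty$, $d/m\to\kappa\in(0,1)$, and $s/\log d\to\infty$.
Choose $q$ with $q/\log d\to\infty$ and $q/s\to0$.  In \eqref{eq:beta} we
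then have $\gamma\to0$ and, since $s\le m$, also $\rho\to\sqrt\kappa$.  For
large $d$, put $\lambda_\pm=(\sqrt{1\pm\gamma}\pm\rho)^2$.  The two
propositions and the triangle inequality give
\[
  \lambda_-\|f\|_2^2\le\|Xf\|_2^2\le\lambda_+\|f\|_2^2
  \qquad(f\in V_{2q}).
\]
Apply Lemma~\ref{lem:moment} to $X^\T X-cI_d$, with
$c=(\lambda_++\lambda_-)/2$ and with $w=(\lambda_+-\lambda_-)/2$ in place of
$\beta$.  For each fixed $\theta>0$,
\[
  \Prob\{\|X^\T X-cI_d\|>(1+\theta)w\}\le d\,(1+\theta)^{-2q}\to0 .
\]
So, with probability tending to one, all singular values of $\Pi U$ lie in
$[1-\sqrt\kappa-o(1),\,1+\sqrt\kappa+o(1)]$.  This is the limiting interval
for a normalized Gaussian matrix of the same shape~\cite{BaiYin}.
\end{remark}

As in~\cite{Heidary}, the matrix $U$ must be fixed, or independent of $\Pi$,
in which case one conditions on it.  The block structure is used in both
propositions, and we make no claim about other distributions with $s$
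nonzeros per column.  We have not tried to find the best constants in
\eqref{eq:conditions}.

\begin{thebibliography}{99}
\small

\bibitem{Simons}
N.~Amsel et al.
Linear systems and eigenvalue problems: open questions from a Simons
workshop. arXiv:2602.05394, 2026.

\bibitem{BaiYin}
Z.~D. Bai and Y.~Q. Yin.
Limit of the smallest eigenvalue of a large dimensional sample covariance
matrix. \emph{Ann. Probab.} 21, 1993.

\bibitem{BKNPW}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
Matrix concentration and equivalent operators on Fock spaces.
arXiv:2610.01982, 2026.

\bibitem{Beretta}
L.~Beretta, S.~Bombari, M.~Glasgow, R.~A. Meyer, K.~Shin, and
D.~P. Woodruff.
Optimal injectivity of the SparseStack. arXiv:2611.12867, 2026.

\bibitem{CEMT}
C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp.
Faster linear algebra algorithms with structured random matrices.
Preprint, 2025.

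\bibitem{CDD25}
S.~Chenakkod, M.~Derezi\'nski, and X.~Dong.
Optimal oblivious subspace embeddings with near-optimal sparsity.
\emph{ICALP}, 2025.

\bibitem{CDD26}
S.~Chenakkod, M.~Derezi\'nski, and X.~Dong.
Optimal subspace embeddings: resolving Nelson--Nguyen conjecture up to
sub-polylogarithmic factors. \emph{SODA}, 2026.

\bibitem{CDDR}
S.~Chenakkod, M.~Derezi\'nski, X.~Dong, and M.~Rudelson.
Optimal embedding dimension for sparse subspace embeddings.
\emph{STOC}, 2024.

\bibitem{Cohen}
M.~B. Cohen.
Nearly tight oblivious subspace embeddings by trace inequalities.
\emph{SODA}, 2016.

\bibitem{DH}
L.~Decreusefond and H.~Halconruy.
Malliavin and Dirichlet structures for independent random variables.
arXiv:1707.07915, 2017.

\bibitem{ES}
B.~Efron and C.~Stein.
The jackknife estimate of variance. \emph{Ann. Statist.} 9, 1981.

\bibitem{Heidary}
D.~Heidary.
SparseStack is an optimal oblivious subspace embedding.
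arXiv:2609.02978, 2026.

\bibitem{Hoeffding}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.} 19, 1948.

\bibitem{KN}
D.~M. Kane and J.~Nelson.
Sparser Johnson--Lindenstrauss transforms. \emph{J. ACM} 61, 2014.

\bibitem{NN13}
J.~Nelson and H.~L. Nguyen.
OSNAP: faster numerical linear algebra algorithms via sparser subspace
embeddings. \emph{FOCS}, 2013.

\bibitem{NN14}
J.~Nelson and H.~L. Nguyen.
Lower bounds for oblivious subspace embeddings. \emph{ICALP}, 2014.

\bibitem{ODonnell}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Tikhomirov}
K.~Tikhomirov.
Level-set entropy and sparse randomized embeddings. arXiv:2607.23017, 2026.

\bibitem{Tropp}
J.~A. Tropp.
Comparison theorems for the extreme eigenvalues of a random symmetric matrix.
arXiv:2603.04365, 2026.

\end{thebibliography}

\end{document}
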